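\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Ph}{{\mathcal P}}
\newcommand{\bn}{{\bf n}}
\newcommand{\norma}[1]{\left\|#1\right\|}

\numberwithin{equation}{section}

\begin{document}

\title{Invariant tori for commuting Hamiltonian PDEs\\ via the period map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bambusi and Bardelle proved that $r$ commuting Hamiltonian PDEs have a
Cantor-like family of common $r$-dimensional invariant tori, under a strong
nonresonance condition and a twist condition. We give a shorter proof. Each
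torus is found as a set of fixed points of the period map of one linear
combination of the Hamiltonians. A single contraction in the phase space
solves all but $r$ of the fixed point equations. Conservation of the
Hamiltonians gives the other $r$ and, once differentiated, the invariance of
the torus. No Lyapunov--Schmidt decomposition is used.
\end{abstract}

\section{Introduction}

By a classical result of Poincar\'e, a nondegenerate periodic orbit of a
Hamiltonian system belongs to a one parameter family. Nekhoroshev \cite{N94}
found the analogue for an $r$-dimensional torus invariant under $r$
Hamiltonians in involution. A detailed proof is due to Bambusi and Gaeta
\cite{BG02}, and the result was applied to infinite lattices in \cite{BV02}.

For a PDE the Floquet multipliers typically accumulate at $1$, and that proof
breaks down. Bambusi and Bardelle \cite{BB09} obtained the tori nevertheless,
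assuming that the nonlinearity gains at least as many derivatives as the small
denominators lose. Their proof, the only one we know, takes place in a Sobolev
space of loops. They add $r$ auxiliary unknowns to the equations, invert the
linear part by Fourier series in time, and make a Lyapunov--Schmidt
decomposition. The implicit function theorem is then applied three times: to
the range equation, to the kernel equation, and to pass from the mean angle to
the initial angle. Invariance comes from a uniqueness property together with
the $\R^r$ action generated by the Hamiltonians.

Here we prove their theorem with none of this apparatus. Let $\Phi$ be the time
$2\pi$ map of a suitable combination $\tilde H$ of the Hamiltonians $H^{(l)}$.
There are three steps.
\begin{enumerate}
\item Discard the action components of the equation $\Phi(z)=z$, and divide
each of the others by its small denominator. What is left is uniformly
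nondegenerate, and one contraction solves it. The solutions form a torus.
\item On this torus $\Phi$ can change only the actions. It preserves the
$H^{(l)}$, so it changes nothing.
\item The differential $dH^{(l)}$ annihilates the range of $D\Phi-1$. Since
$\Phi$ is symplectic, the vector field of $H^{(l)}$ is tangent to the torus.
\end{enumerate}
Only the flow of $\tilde H$ has to be estimated. We never differentiate with
respect to the Cantor parameter, and we do not need to know that the flows
commute.

The ingredients have a history. Continuing fixed points of a period map, with
first integrals making some equations redundant, is Poincar\'e's method
\cite{Poi92}. It underlies \cite{BG02}, where the integrals are used as
coordinates, and step 2 is the counterpart of \cite[Lemma 3.2]{BB09}. Looking
first for a torus on which only the actions move is the device of Birkhoff and
Lewis \cite{BL34}. The balance between smoothing and small denominators comes
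from \cite{Bam00}; it was used in loop spaces in \cite{BBe05,BB09}, and for
fixed points of time $T$ maps, by Floer methods, in \cite{FL19}. Step 3 adapts
the standard fact that, for a symplectic matrix $A$, the kernel of $A-1$ is the
symplectic orthogonal of its range. Our contribution is to combine these ideas
so that the whole argument runs in the phase space.

Section \ref{stat} contains the statement and Section \ref{proofs} the complete
proof. The statement in \cite{BB09} has a misprint in the nonresonance
condition and leaves a compactness requirement implicit. We correct both, and
Section \ref{comm}, which the proof does not use, shows that these corrections
are necessary. Numbered references to \cite{BB09} are to the arXiv version of
May 2008.

\section{Statement of the main result}\label{stat}

Fix $r\geq1$, $\sigma\geq0$ and an open set $\U\subset\R^r$, and put
$\T=\R/2\pi\Z$. We describe the transversal oscillators by $w_j=p_j+iq_j$,
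$j>r$. Let $\ell_s$ be the real Hilbert space of the sequences $w$ with
$$
\norma{w}_s^2:=\sum_{j>r}j^{2s}e^{2\sigma j}|w_j|^2<\infty .
$$
The phase space is $\Ph_s:=\U\times\T^r\times\ell_s\ni z=(I,\phi,w)$. Its
tangent space $E_s:=\R^r\times\R^r\times\ell_s$ has the product Hilbert norm.
Gradients refer to the weak scalar product
$$
\langle z,z'\rangle:=I\cdot I'+\phi\cdot\phi'+{\rm Re}\sum_j w_j\overline{w'_j},
$$
and we set
$$
\Jc(I,\phi,w):=(-\phi,I,iw),\qquad X_H:=\Jc\nabla H,\qquad
\{H,K\}:=\langle\nabla H,X_K\rangle .
$$
The Hamiltonians are
\begin{equation}\label{ham}
H^{(l)}=I_l+\frac12\sum_{j>r}\Omega^{(l)}_j|w_j|^2+\mu F^{(l)}_\mu(z),
\qquad l=1,\dots,r .
\end{equation}
As in \cite{BB09}, they are functions on the phase space, so their quadratic
parts are finite, hence bounded, forms on $\ell_s$. We use this only for large
$s$, where it holds for any polynomially bounded frequencies (see also Section
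\ref{growth}). Put $N:=\U\times\T^r\times\{0\}$.

\medskip\noindent
{\it (A.1) For small $\mu$ and all $l,m$, one has $\{H^{(l)},H^{(m)}\}=0$.}

\medskip\noindent
{\it (A.2) There are $d\geq0$ and $s_*\in\R$ with the following property. For
every $s>s_*$ the maps $(\mu,z)\mapsto\nabla F^{(l)}_\mu(z)\in E_{s+d}$ are
$C^\infty$ for $\mu$ near zero and $z$ in a neighborhood $\V_s$ of $N$ in
$\Ph_s$.}

\medskip
We use (A.1) only at points with finitely many nonzero $w_j$, where its meaning
is unambiguous. A solution is a continuous curve in $\V_s$ that satisfies
Hamilton's equations coordinate by coordinate or, equivalently, satisfies
Duhamel's formula. By (A.2) it is determined by its initial datum.

Given $\bn\in\Z^r$ and $\epsilon\in\R^r$, put
$\tilde\Omega_j:=\sum_l(n_l+\epsilon_l)\Omega_j^{(l)}$. Let
$\Nc=\Nc(\gamma,\tau,\bn)$ be the set of those $\epsilon$ for which
\begin{equation}\label{nr}
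|k-\tilde\Omega_j|\geq\gamma j^{-\tau}\qquad\text{for all } k\in\Z,\ j>r .
\end{equation}

\noindent
{\it (A.3) For some $\bn$, $\gamma>0$ and $\tau\leq d$, the set $\Nc$
accumulates at zero within every open set whose closure contains zero.}

\medskip
We keep $\bn,\gamma,\tau$ fixed. The last assumption concerns the average of
$F_\bn:=\sum_m n_mF_0^{(m)}$, namely
\begin{equation}\label{ave}
f(a):=\frac1{2\pi}\int_0^{2\pi}F_\bn(a,\psi+t\bn,0)\,dt .
\end{equation}

\begin{lemma}\label{l.ave}
The right hand side of \eqref{ave} does not depend on $\psi$.
\end{lemma}

\begin{proof}
On $N$ the quadratic parts have zero gradient, so the term of order $\mu$ in
(A.1) reads $\partial_{\phi_l}F^{(m)}_0=\partial_{\phi_m}F^{(l)}_0$. Hence
$\partial_{\phi_l}F_\bn=\bn\cdot\partial_\phi F^{(l)}_0$ on $N$. This is a time
derivative along the closed curve in \eqref{ave}, so its integral vanishes.
\end{proof}

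\noindent
{\it (A.4) The map $\nabla f$ is injective on $\U$, and the Hessian $f''(a)$ is
invertible for every $a\in\U$.}

\begin{theorem}[Bambusi and Bardelle]\label{main}
Assume (A.1)--(A.4), and let $\U'\subset\U$ be compact. For every $s>s_*$ there
are $\mu_*,C>0$ with the following property. Suppose that
$$
0<|\mu|<\mu_*,\qquad a\in\U',\qquad \epsilon:=-\mu\nabla f(a)\in\Nc .
$$
Then there is a $C^\infty$ embedding $\kappa:\T^r\to\Ph_s$ of the form
$\kappa(\psi)=(I(\psi),\psi,w(\psi))$ whose image $\T_{\epsilon,\mu}$ is
invariant under the flow of every $H^{(l)}$, and
\begin{equation}\label{dist}
\sup_\psi\norma{\kappa(\psi)-(a,\psi,0)}_s<C|\mu| .
\end{equation}
In particular the Hausdorff distance from $\T_{\epsilon,\mu}$ to
$\T_{\epsilon,0}:=\{a\}\times\T^r\times\{0\}$ is less than $C|\mu|$. On
$\T_{\epsilon,\mu}$ the flow of $\tilde H:=\sum_l(n_l+\epsilon_l)H^{(l)}$ is
$2\pi$-periodic, and its orbits have winding vector $\bn$.
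\end{theorem}

\begin{remark}\label{r.read}
This is Theorem 2.1 of \cite{BB09}, with $a$ in place of $a_*(\epsilon/\mu)$.
Three points of reading should be recorded.

(i) Formula (2.11) of \cite{BB09} has $k\sum_ln_l$ where \eqref{nr} has $k$.
The two agree for $\bn=(1,0,\dots,0)$, the case in which the proof is written
there, and \eqref{nr} is the condition used in the applications there. With the
printed formula the theorem is false (Section \ref{ex1}).

(ii) We say explicitly that $a$ ranges in a compact set. Otherwise there is no
uniform constant $C$ (Section \ref{ex2}).

(iii) Smoothness in $\mu$, which \cite{BB09} uses tacitly, is included in (A.2).
\end{remark}

\begin{remark}
The restriction $|\epsilon|<\mu$ made in \cite{BB09} is not needed. The
accumulation property in (A.3) only provides admissible values of $\epsilon$,
and the injectivity in (A.4) only makes $a$ a function of $\epsilon/\mu$.
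Neither enters the proof.
\end{remark}

\section{Proofs}\label{proofs}

\begin{remark}
The theorem for one value of $s$ implies it for all smaller $s>s_*$, because
the norms increase with $s$ and solutions are unique. So we may assume that
$s\geq1$ and that the quadratic parts in \eqref{ham} are bounded on $\ell_s$.
\end{remark}

Let $\mu,a,\epsilon$ be as in the theorem, with $\mu$ small. All constants,
including the threshold for $\mu$ and those implied by $O(\mu)$, are independent
of $\mu$, of $a$ and of the angles. In particular $\epsilon=O(\mu)$. We lift the
angles to $\R^r$ and work in the convex tubes
$$
W_\rho:=\{(I,\phi,w):\ |I-a|^2+\norma{w}_s^2<\rho^2\} .
$$
By (A.2) and the compactness of $\U'\times\T^r$, we can fix $\rho>0$ so that the
maps $\nabla F^{(l)}_\mu:W_{2\rho}\to E_{s+d}$ are uniformly bounded, together
with their first and second derivatives in $(\mu,z)$.

Put $\tilde F:=\sum_l(n_l+\epsilon_l)F^{(l)}_\mu$ and $Y:=X_{\tilde F}$. Let
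$\tilde\Omega$ be the diagonal operator with entries $\tilde\Omega_j$, and let
$R^t(I,\phi,w):=(I,\phi,e^{it\tilde\Omega}w)$. The solution of $\tilde H$ with
initial datum $z$ satisfies
\begin{equation}\label{duh}
z(t)=R^tz+t\,(0,\bn+\epsilon,0)+\mu\int_0^tR^{t-t'}Y(z(t'))\,dt' .
\end{equation}
The $R^t$ are isometries of every $E_s$, whatever $\epsilon$ is. So the usual
Picard argument in $C([0,2\pi],E_s)$ applies uniformly. For $z\in W_\rho$ the
solution exists on $[0,2\pi]$, stays in $W_{2\rho}$, and is a $C^\infty$
function of $z$. Differentiating \eqref{duh} twice with respect to $z$, we get
\begin{equation}\label{flow}
z(t)=R^tz+t\,(0,\bn,0)+O(\mu)\quad\text{in }C^2(W_\rho),
\qquad 0\leq t\leq2\pi .
\end{equation}
Define the period map, and the projection that forgets the actions, by
$$
\Phi(z):=z(2\pi)-(0,2\pi\bn,0),\qquad P(I,\phi,w):=(\phi,w) .
$$

\begin{lemma}\label{l.main}
There is a $C^\infty$ map $\kappa(\psi)=(I(\psi),\psi,w(\psi))$, with $I$ and
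$w$ periodic, which satisfies \eqref{dist} and is such that, at every point
$z=\kappa(\psi)$,
\begin{itemize}
\item[(i)] $P(\Phi(z)-z)=0$;
\item[(ii)] the operator $P(D\Phi(z)-1):E_s\to\R^r\times\ell_s$ has dense range.
\end{itemize}
\end{lemma}

\subsection{Proof of Lemma \ref{l.main}}

We collect all the small denominators in the bounded diagonal operator
$$
\Delta(\phi,w):=\big(2\pi\mu\,\phi,\ (e^{2\pi i\tilde\Omega}-1)w\big) .
$$
Since $\epsilon=-\mu\nabla f(a)$, formula \eqref{duh} at $t=2\pi$ gives
\begin{equation}\label{fact}
P(\Phi(z)-z)=\Delta G(z),
\end{equation}
where $G=(G_1,G_2)$, with $Y_w$ denoting the last component of $Y$, is given by
\begin{align*}
G_1(z)&:=\frac1{2\pi}\int_0^{2\pi}\partial_I\tilde F(z(t))\,dt-\nabla f(a),\\
G_2(z)&:=w+\mu\,(e^{2\pi i\tilde\Omega}-1)^{-1}
\int_0^{2\pi}e^{i(2\pi-t)\tilde\Omega}\,Y_w(z(t))\,dt .
\end{align*}
By \eqref{nr} and $\tau\leq d$,
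$$
|e^{2\pi i\tilde\Omega_j}-1|=2|\sin\pi\tilde\Omega_j|
\geq4\,{\rm dist}(\tilde\Omega_j,\Z)\geq4\gamma j^{-d} .
$$
Thus $(e^{2\pi i\tilde\Omega}-1)^{-1}$ maps $\ell_{s+d}$ to $\ell_s$ with norm at
most $1/(4\gamma)$, and $\ell_{s+d}$ is where $Y_w$ takes its values. It follows
from \eqref{flow} that $G:W_\rho\to\R^r\times\ell_s$ is $C^\infty$, periodic in
$\phi$ and uniformly bounded in $C^2$, and that
$$
G_2(z)=w+O(\mu)\quad\text{in }C^1 .
$$
When $w=0$, we may replace $z(t)$ by $(I,\phi+t\bn,0)$ and $\tilde F$ by $F_\bn$
in $G_1$, at the cost of an error $O(\mu)$ in $C^1$. By Lemma \ref{l.ave},
$$
G_1(I,\phi,0)=\nabla f(I)-\nabla f(a)+O(\mu)\quad\text{in }C^1 .
$$

Now fix $\phi=\psi$, regard $G$ as a function of $x=(I,w)$, and put
$x_0:=(a,0)$. The last two formulas give
$$
G(x_0)=O(\mu),\qquad
L:=D_xG(x_0)=\begin{pmatrix}f''(a)&B\\0&1\end{pmatrix}+O(\mu),
$$
where $B=D_wG_1(x_0)$ is uniformly bounded. By (A.4) and the compactness of
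$\U'$, the operator $L$ has a uniformly bounded inverse. The $C^2$ bound on $G$
then gives a constant $\delta\in(0,\rho)$ such that
\begin{equation}\label{contr}
\norma{1-L^{-1}D_xG(x)}\leq\tfrac12\qquad\text{for }\norma{x-x_0}\leq\delta .
\end{equation}
The map $x\mapsto x-L^{-1}G(x)$ moves $x_0$ by $O(\mu)$, so it is a contraction
of this ball into itself. Hence $G$ has exactly one zero $x(\psi)$ in the ball,
and $x(\psi)=x_0+O(\mu)$. By \eqref{contr}, $D_xG$ is invertible there.
Uniqueness and the implicit function theorem show that
$x(\psi)=(I(\psi),w(\psi))$ is periodic and $C^\infty$.

This defines $\kappa$, and (i) follows from \eqref{fact}. Differentiating
\eqref{fact} gives $P(D\Phi-1)=\Delta\,DG$. At $\kappa(\psi)$ the operator $DG$
is onto, and the range of $\Delta$ contains every vector with finitely many
nonzero entries. This proves (ii). \qed

\subsection{End of the proof of Theorem \ref{main}}\label{end}

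The symplectic form $\omega(u,v):=\langle u,\Jc v\rangle$ is continuous on
$E_s$. We need two standard conservation laws. We include their proofs because
the solutions need not be differentiable in time.

\begin{lemma}\label{l.cons}
The map $\Phi$ preserves $\omega$ and each $H^{(l)}$.
\end{lemma}

\begin{proof}
Let $u(t),v(t)$ solve the linearization of \eqref{duh}. The operator
$S:=D\nabla\tilde F(z(t))$ is symmetric for $\langle\cdot,\cdot\rangle$. The
curve $R^{-t}u(t)$ is $C^1$, with derivative $\mu R^{-t}\Jc Su(t)$, and likewise
for $v$. As $R^t$ preserves $\omega$,
$$
\frac{d}{dt}\,\omega(u,v)=\mu\big(\langle Su,v\rangle-\langle u,Sv\rangle\big)=0 .
$$
Next let $H=H^{(l)}$, and let $\Pi$ be the projection that sets $w_j=0$ for
$j>M$. The curve $\Pi z(t)$ is $C^1$, with velocity
$X_{\tilde H}(\Pi z)+\mu[\Pi Y(z)-Y(\Pi z)]$. By (A.1),
$$
\frac{d}{dt}H(\Pi z(t))=\mu\,dH(\Pi z(t))\big[\Pi Y(z(t))-Y(\Pi z(t))\big] .
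$$
The right hand side is bounded, and it tends to zero for each $t$ as
$M\to\infty$. Integrating and passing to the limit gives
$H(z(2\pi))=H(z(0))$.
\end{proof}

\noindent{\it The points of the torus are fixed.}
Let $z=\kappa(\psi)$. By Lemma \ref{l.main}(i), $\Phi(z)=z+(\beta,0,0)$ for some
$\beta\in\R^r$. The two points have the same $w$, so
\begin{equation}\label{beta}
0=H^{(l)}(\Phi(z))-H^{(l)}(z)=\beta_l+O(\mu)\,|\beta|,\qquad l=1,\dots,r .
\end{equation}
Hence $\beta=0$, that is, $\Phi\circ\kappa=\kappa$. This is the assertion about
the flow of $\tilde H$.

\medskip\noindent{\it The vector fields are tangent to the torus.}
Let $H=H^{(l)}$ and $z=\kappa(\psi)$. Take the tangent vector to the torus that
has the same angular component as $X_H(z)$, namely
$$
u:=D\kappa(\psi)\,b_l(\psi),\qquad b_l(\psi):=\partial_IH(\kappa(\psi)),
$$
and consider the continuous linear functional
$$
\xi:=dH(z)-\omega(u,\cdot)\qquad\text{on }E_s .
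$$
From $\Phi\circ\kappa=\kappa$ we get $\Phi(z)=z$ and $D\Phi(z)u=u$. By Lemma
\ref{l.cons}, both terms of $\xi$ are therefore invariant under $D\Phi(z)$, so
$$
\xi\circ(D\Phi(z)-1)=0 .
$$
By the choice of $u$, the functional $\xi$ vanishes on the vectors $(I,0,0)$.
Thus $\xi=\xi'\circ P$ with $\xi'$ continuous. Now $\xi'$ vanishes on the range
of $P(D\Phi(z)-1)$, which is dense by Lemma \ref{l.main}(ii). Hence $\xi=0$.
This says that $\nabla H(z)=-\Jc u$, or
\begin{equation}\label{tang}
X_{H^{(l)}}(\kappa(\psi))=D\kappa(\psi)\,b_l(\psi) .
\end{equation}
The vector field $b_l$ on $\T^r$ is smooth, so its trajectories are global. By
\eqref{tang}, $\kappa$ maps them to solutions of $H^{(l)}$. Thus
$\T_{\epsilon,\mu}$ is invariant, and the theorem is proved. \qed

\section{Comments on the assumptions}\label{comm}

\subsection{The nonresonance condition}\label{ex1}

We show that $k$ cannot be replaced by $k\sum_ln_l$ in \eqref{nr}. Take $r=2$,
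$\U=\R^2$, $\bn=(1,1)$ and
$$
H^{(1)}=I_1+\frac12\sum_j|w_j|^2
+\mu\Big(\frac{|I|^2}2+{\rm Re}\,(w_3e^{-i\phi_1})\Big),\qquad H^{(2)}=I_2 .
$$
Assumptions (A.1), (A.2) and (A.4) hold, with $f(a)=|a|^2/2$. Since
$\tilde\Omega_j=1+\epsilon_1$ stays away from $2\Z$, the modified condition holds
for all small $\epsilon$, with $\tau=0$ and $\gamma=1/2$. Along the flow of
$H^{(1)}$, however, the quantity $v:=w_3e^{-i\phi_1}$ satisfies
$\dot v=i\mu(1-I_1v)$. So ${\rm Im}\,v$ is strictly monotone wherever
$|I_1v|<1$, and there is no compact invariant set near $\T_{\epsilon,0}$.

If $g$ is a common divisor of the $n_l$, then $k$ may be restricted to $g\Z$ in
\eqref{nr}: apply Theorem \ref{main} to $\bn/g$ and $\epsilon/g$. So the printed
condition does suffice when $|\sum_ln_l|$ is the greatest common divisor of the
$n_l$.

\subsection{The range of the actions}\label{ex2}

Take $r=1$, $\U=\R$, $\bn=1$ and
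$$
H=I+\frac14\sum_j|w_j|^2+\mu\big(\log\cosh I+I\,{\rm Re}\,w_2\big) .
$$
Assumptions (A.1)--(A.4) hold, and for small $\mu$ every $a\in\R$ gives an
$\epsilon=-\mu\tanh a$ in $\Nc$, with $|\epsilon|<|\mu|$. The action $I$ is
constant, and $w_2$ rotates about $-2\mu I$. Every orbit therefore reaches
$|w_2|\geq2|\mu I|$, and no constant $C$ in \eqref{dist} works for all $a$.

\subsection{Frequencies of arbitrary growth}\label{growth}

One can even allow the quadratic parts in \eqref{ham} to be infinite on every
$\ell_s$, by running the same proof on truncations. This goes beyond the setting
of \cite{BB09}. Fix $s\geq1$ with $s>s_*$, and fix $\mu$ and $a$. Write $o(1)$
for a quantity that tends to zero as $M\to\infty$, uniformly in $\psi$.

The proof of Lemma \ref{l.main} did not use finiteness, so it still gives
$\kappa$. It also applies, with the same constants, to the Hamiltonians
restricted to the range of $\Pi$. It gives maps $\Phi_M$, $G_M$, $\kappa_M$ with
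uniformly bounded first and second derivatives, and $DG_M$ has a uniformly
bounded right inverse at $\kappa_M(\psi)$. The trajectories issuing from
$\kappa(\T^r)$ fill a compact set for $0\leq t\leq2\pi$, and on it $\Pi\to1$
uniformly. By \eqref{duh}, the truncated trajectories issuing from $\Pi\kappa$
converge to them, so $G_M(\Pi\kappa)=o(1)$. Then \eqref{contr} gives
$\kappa_M-\kappa=o(1)$, and interpolation with the $C^2$ bounds gives
$D\kappa_M-D\kappa=o(1)$.

By (A.1), the Poisson bracket of the restrictions of $H=H^{(l)}$ and $\tilde H$
equals
$$
-\mu^2\big\langle(1-\Pi)\nabla F^{(l)}_\mu,\ (1-\Pi)Y\big\rangle ,
$$
which is $O(M^{-2s})$ in $C^1$. Hence $H\circ\Phi_M-H=o(1)$ in $C^1$, while
$\Phi_M$ is exactly symplectic. Now repeat Section \ref{end} at
$z=\kappa_M(\psi)$. Formula \eqref{beta} gives $\beta_M=o(1)$, so
$\Phi\circ\kappa=\kappa$ in the limit. By interpolation $D\beta_M=o(1)$, whence
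$D\Phi_M(z)u_M=u_M+o(1)$. Also $dH(\Phi_M(z))=dH(z)+o(1)$, because the two points
have the same $w$. Therefore
$$
\xi'_M\,\Delta\,DG_M(z)=\xi_M\circ(D\Phi_M(z)-1)=o(1),
$$
and so $\xi'_M\Delta=o(1)$. The entries of $\Delta$ are nonzero and independent
of $M$. Thus each coordinate of $X_H(\kappa_M(\psi))-u_M$ tends to zero, which
gives \eqref{tang} in the limit.

\begin{thebibliography}{Bam00}

\bibitem[Bam00]{Bam00}
D.~Bambusi, \emph{Lyapunov center theorem for some nonlinear PDEs: a simple
proof}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{29} (2000), 823--837.

\bibitem[BB09]{BB09}
D.~Bambusi and C.~Bardelle, \emph{Invariant tori for commuting Hamiltonian
PDEs}, J. Differential Equations \textbf{246} (2009), no.~6, 2484--2505;
arXiv:0805.2758.

\bibitem[BBe05]{BBe05}
D.~Bambusi and M.~Berti, \emph{A Birkhoff--Lewis type theorem for some
Hamiltonian PDEs}, SIAM J. Math. Anal. \textbf{37} (2005), 83--102;
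arXiv:math/0310182.

\bibitem[BG02]{BG02}
D.~Bambusi and G.~Gaeta, \emph{On persistence of invariant tori and a theorem by
Nekhoroshev}, Math. Phys. Electron. J. \textbf{8} (2002), Paper 1;
arXiv:math-ph/0111027.

\bibitem[BL34]{BL34}
G.~D. Birkhoff and D.~C. Lewis, \emph{On the periodic motions near a given
periodic motion of a dynamical system}, Ann. Mat. Pura Appl. \textbf{12} (1934),
117--133.

\bibitem[BV02]{BV02}
D.~Bambusi and D.~Vella, \emph{Quasi periodic breathers in Hamiltonian lattices
with symmetries}, Discrete Contin. Dyn. Syst. Ser. B \textbf{2} (2002), no.~3,
389--399.

\bibitem[FL19]{FL19}
O.~Fabert and N.~Lamoree, \emph{Time-periodic solutions of Hamiltonian PDEs
using pseudoholomorphic curves}, arXiv:1908.03165 (2019).

\bibitem[Nek94]{N94}
N.~N. Nekhoroshev, \emph{The Poincar\'e--Lyapunov--Liouville--Arnold theorem},
Funktsional. Anal. i Prilozhen. \textbf{28} (1994), no.~2, 67--69.

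\bibitem[Poi92]{Poi92}
H.~Poincar\'e, \emph{Les m\'ethodes nouvelles de la m\'ecanique c\'eleste},
vol.~I, Gauthier-Villars, Paris, 1892.

\end{thebibliography}

\end{document}
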